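\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\T}{\intercal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the joint tail behavior of multivariate stochastic recurrence
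equations and BEKK processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The joint tails of the stationary solution to $X_t=M_tX_{t-1}+Q_t$ are
determined on the logarithmic scale, for matrices that may be reducible,
singular and non-commuting. The probability that finitely many linear
combinations all exceed given powers of $t$ decays with an exponent that is the
minimum of finitely many convex programs. Joint exceedances of high quantiles
have the same polynomial order as marginal ones if and only if the tails are
driven by irreducible blocks whose spectral radii are powers of one another.
For invertible blocks other than similarities, this forces the tail indices to
be in a rational ratio. For Gaussian BEKK-GARCH processes of any order, with
arbitrary coefficient matrices, we prove that different finite tail indices
always imply asymptotic independence.
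\end{abstract}

\emph{AMS 2020 subject classifications:} 60G70, 60H25, 60B20, 62M10.

\emph{Keywords and phrases:} Stochastic recurrence equations, products of random
matrices, multivariate GARCH, tail dependence, asymptotic independence.

\section{Introduction}

We study the probability that several linear combinations of a conditionally
heteroskedastic process are large at the same time. Our first model is the
BEKK-GARCH$(p,q)$ process of Engle and Kroner (1995),
\begin{align}
X_t&=H_t^{1/2}Z_t,\label{bekk1}\\
H_t&=C+\sum_{i=1}^q\sum_{j=1}^lA_{ij}X_{t-i}X_{t-i}^\T A_{ij}^\T
      +\sum_{i=1}^p\sum_{j=1}^lB_{ij}H_{t-i}B_{ij}^\T,\label{bekk2}
\end{align}
where the $Z_t$ are i.i.d.\ $N(0,I_d)$, $C$ is positive definite, and $A_{ij}$,
$B_{ij}$ are arbitrary real matrices. The second is the stochastic recurrence
equation (SRE)
\begin{equation}\label{sre}
X_t=M_tX_{t-1}+Q_t,\qquad (M_t,Q_t)\ \text{i.i.d.\ in }M(d,\R)\times\R^d .
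\end{equation}
Pedersen and Wintenberger (2018) noticed that the BEKK-ARCH process, $p=0$ and
$q=1$, is the special case of \eqref{sre} with $M_t=\sum_jm_{jt}A_{1j}$ and
independent $m_{jt}\sim N(0,1)$, $Q_t\sim N(0,C)$.

Let $X$ have the stationary distribution. For $u\ne0$ we call $u^\T X$ a
\emph{portfolio}. It has \emph{tail index} $\alpha(u)$ if
$\P(|u^\T X|>t)=t^{-\alpha(u)+o(1)}$. Let $b_i(t)$ be the $(1-1/t)$-quantile of
$|u_i^\T X|$. The portfolios $u_1,\dots,u_k$ have \emph{tail order} $\kappa\ge1$
(Hua and Joe, 2011) if
\begin{equation}\label{order}
\P\big(|u_i^\T X|>b_i(t),\ i=1,\dots,k\big)=t^{-\kappa+o(1)},\qquad t\to\infty .
\end{equation}
For $k=2$, the number $1/\kappa$ is the coefficient of tail dependence of Ledford
and Tawn (1996), and $\kappa>1$ implies asymptotic independence.

Under the irreducibility conditions of Kesten (1973), Alsmeyer and Mentemeier
(2012) or Guivarc'h and Le Page (2016), all portfolios share one tail index.
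Pedersen and Wintenberger (2018) showed that this fails for the Diagonal
BEKK-ARCH process. They introduced vector scaling regular variation (VSRV) to
describe joint extremes under different indices, and their simulations pointed
to dependent tails. Mentemeier and Wintenberger (2022) proved that this process
is VSRV, but found its coordinates to be asymptotically independent. For general
diagonal $M_t$, Damek (2021) showed that two coordinates are asymptotically
independent unless one multiplier is a power of the other in modulus, and Damek
and Mentemeier (2025) obtained exact joint asymptotics for two groups of
coordinates. For triangular matrices, marginal tails were studied by Matsui and
\'Swi\k{a}tkowski (2018), Damek and Matsui (2021) and Matsui and Pedersen
(2022). The joint results for different indices that we know of all rely on
diagonal matrices. This leaves two questions. What determines the joint tails of
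a general SRE? And can any BEKK model combine different tail indices with
dependent extremes? We answer the first on the logarithmic scale, and the second
in the negative.

\begin{enumerate}
\item For \eqref{sre}, all joint tail exponents exist and are given by a
variational formula (Theorem \ref{thm:main}). The matrices may be reducible,
singular and non-commuting, and $Q_t$ may depend on $M_t$. We assume finite
moments and a connectedness condition. The latter costs nothing when the
coefficients are polynomials in a noise with a density.
\item The tail order equals one if and only if an identity between spectral
radii holds (Theorem \ref{thm:class}).
\item For invertible matrices, tail order one forces the ratio of two tail
indices to be a rational number whose numerator and denominator are less than
$d$, unless the blocks responsible are similarities (Theorem \ref{thm:rational}).
\item In \eqref{bekk1}--\eqref{bekk2}, portfolios with different finite tail
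indices are always asymptotically independent (Theorem \ref{thm:garch}). Hence,
for marginals with Pareto tails, VSRV reduces to ordinary regular variation
within groups of equal index (Corollary \ref{cor:vsrv}).
\end{enumerate}

These results identify exponents and not slowly varying factors. In the diagonal
cases covered by Damek and Mentemeier (2025), their result is sharper.

Several ideas are borrowed. Joining long matrix products by short connecting
words is standard in the thermodynamic formalism; see Feng (2009) and Bochi and
Morris (2018). The spectral radius identity is the analogue of the criterion of
Morris (2018) for two finite irreducible families to have the same equilibrium
state. The rationality statement rests on a theorem of Benoist (2000). The
argument for BEKK-GARCH processes is a quantitative use of Hellinger affinities
in the manner of Kakutani (1948).

Section \ref{sec:exp} derives the joint tail exponents, and Section
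\ref{sec:dep} classifies extremal dependence. Section \ref{sec:garch} treats
BEKK-GARCH processes, and Section \ref{sec:end} concludes. The algebraic results
that we quote are stated in the appendix.

Notation: $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm,
$\|\cdot\|_F$ the Frobenius norm and $\rho$ the spectral radius. We write
$f\lesssim g$ if $f$ is at most a constant times $g$, and $f\asymp g$ if also
$g\lesssim f$. Inequalities between vectors hold coordinatewise.

\section{Joint tail exponents of the stationary solution}\label{sec:exp}

\subsection{Assumptions}

Put $\Pi_n=M_1\cdots M_n$ and
$g_t=\left(\begin{smallmatrix}M_t&Q_t\\0&1\end{smallmatrix}\right)$. Let $\Gamma$
be the semigroup generated by the support of $g_1$, and let $\cB$ be its linear
span. We assume the following.
\begin{description}
\item[(A1)] $\|M_1\|$ and $|Q_1|$ have moments of all orders, and
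$\inf_n n^{-1}\E\log\|\Pi_n\|<0$.
\item[(A2)] The law of $X=\sum_{n\ge1}\Pi_{n-1}Q_n$ is not carried by an affine
hyperplane.
\item[(A3)] $\Gamma$ is not contained in a finite union of proper subspaces of
$\cB$.
\end{description}
Under (A1), $X$ has the stationary distribution, and $\E\|\Pi_n\|^s$ decays
exponentially for all small $s>0$. Condition (A2) is a normalization, since the
recursion can be restricted to the affine hull of the support of $X$. Condition
(A3) holds, for instance, if the Zariski closure of $\Gamma$ is irreducible. It
does not exclude invariant subspaces of $\R^d$.

Replacing $g_1$ by $g_1\cdots g_N$ changes neither the law of $X$ nor (A1) and
(A2). By the next result, our theorems therefore cover every Gaussian BEKK-ARCH
process with negative Lyapunov exponent, after grouping $N$ steps.

\begin{prop}\label{prop:poly}
Assume {\rm(A1)}, and suppose that the entries of $(M_t,Q_t)$ are polynomials in a
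random vector with a Lebesgue density. Then, for some $N$, {\rm(A3)} holds with
$g_1\cdots g_N$ in place of $g_1$.
\end{prop}

\begin{proof}
Let $T=\E[g_1\otimes g_1]$. For a linear form $f$, the number
$\E[f(g_1\cdots g_n)^2]$ is a linear function of $T^n$. Choose $N\ge(d+1)^2$
divisible by the order of each root of unity that is a quotient of two
eigenvalues of $T$. Then $\E[f(g_1\cdots g_{Nj})^2]$, $j\ge1$, is a
non-degenerate linear recurrence sequence. If $f$ does not vanish on the
$N$-step semigroup, this sequence is not identically zero, so it has finitely
many zeros by Theorem \ref{thm:sml}. Given finitely many such forms, choose $j$
outside all their zero sets. Each $f(g_1\cdots g_{Nj})$ is then a non-zero
polynomial in the noise, so all of them are non-zero almost surely.
\end{proof}

\subsection{Factors, routes and schedules}

Let $\bar b$ be the upper left $d\times d$ block of $b\in\cB$, and put
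$\bar\Gamma=\{\bar g:g\in\Gamma\}$. The span $\cA$ of $\bar\Gamma$ is the algebra
generated by the support of $M_1$. Almost surely
$g_1\cdots g_n\to\left(\begin{smallmatrix}0&X\\0&1\end{smallmatrix}\right)$, so
this limit lies in $\cB$. Taking differences and using (A2), we get
\begin{equation}\label{B}
\cB=\Big\{\begin{pmatrix}a&y\\0&z\end{pmatrix}:a\in\cA,\ y\in\R^d,\ z\in\R\Big\}.
\end{equation}
By Theorem \ref{thm:wm},
\[
\cA=\cS_1\oplus\dots\oplus\cS_m\oplus\cR,
\]
where $\cR$ is an ideal with $\cR^d=0$, each $\cS_c$ is a simple algebra with unit
$e_c$, and $\cS_c\cS_{c'}=0$ for $c\ne c'$. The projection $\pi_c:\cA\to\cS_c$ is
multiplicative. We call $c\in\{1,\dots,m\}$ a \emph{factor}.

Concretely, in a suitable basis the elements of $\cA$ are block triangular, and
each diagonal block is irreducible or zero. The factors are the non-zero
diagonal blocks up to isomorphism. The norm of $\pi_c(a)$ is comparable to the
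norm of the corresponding block of $a$, and the spectral radii are equal. We
write $d_c$ for the size of this block.

\begin{dfn}
A sequence of factors $(c_1,\dots,c_s)$, $s\ge0$, is a \emph{route} for $u$ if
\[
u^\T\cA e_{c_1}\cA e_{c_2}\cdots\cA e_{c_s}\neq\{0\}.
\]
A \emph{schedule} for $u_1,\dots,u_k$ is an array with $k$ rows, entries in
$\{0,1,\dots,m\}$ and no zero column, whose $i$th row is a route for $u_i$
followed by zeros.
\end{dfn}

Since $e_c^2=e_c\in\cA$, routes are unchanged if $\cA$ is replaced by
$\cA+\R I_d$. Deleting or repeating entries of a route gives a route, and the
same holds for the columns of a schedule. A column of a schedule records which
factor drives each portfolio during one period of time.

For a non-zero column $\bc=(c_1,\dots,c_k)$ and $\theta\in(0,\infty)^k$, define
\[
\Lambda_\bc(\theta)=\lim_{n\to\infty}\frac1n\log
\E\prod_{i:\,c_i\ne0}\|\pi_{c_i}(\Pi_n)\|^{\theta_i}\in[-\infty,\infty).
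\]
By submultiplicativity the limit is an infimum, so $\Lambda_\bc$ is upper
semicontinuous. It is convex by H\"older's inequality, and negative for small
$\theta$ by (A1). For a schedule $\sigma$ and $x\in(0,\infty)^k$, put
\begin{gather*}
D_\sigma=\{\theta\in(0,\infty)^k:\Lambda_\bc(\theta)<0
\text{ for every column $\bc$ of $\sigma$}\},\\
I_\sigma(x)=\sup_{\theta\in D_\sigma}\theta^\T x,\qquad
I(x)=\min_\sigma I_\sigma(x)\in(0,\infty].
\end{gather*}
There are only finitely many different sets $D_\sigma$.

\subsection{The joint tail exponents}

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A3)}. For all non-zero $u_1,\dots,u_k\in\R^d$ and all
$x\in(0,\infty)^k$,
\[
\lim_{t\to\infty}
\frac{\log\P\big(|u_i^\T X|>t^{x_i},\ i=1,\dots,k\big)}{\log t}=-I(x).
\]
\end{thm}

The difficulty lies in the lower bound, where cancellations between different
routes must be excluded for all portfolios at once. We need two lemmas. The
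first is deterministic.

\begin{lem}\label{lem:alg}
For each $u$ there is $\eps\in(0,1)$ such that, for every route
$(c_1,\dots,c_s)$ for $u$ with $s\ge1$ and all $h_1,\dots,h_s\in\cA$,
\[
\sup_{a_j\in\cA,\ \|a_j\|\le1}|u^\T a_0h_1a_1\cdots h_sa_s|
\ge\eps^s\prod_{j=1}^s\|\pi_{c_j}(h_j)\|.
\]
\end{lem}

\begin{proof}
Removing consecutive repetitions gives a route $(c'_1,\dots,c'_r)$. We have
$r\le d$, because $e_c\cA e_{c'}\subset\cR$ for $c\ne c'$. So there are finitely
many such reduced routes. With $\cR^0=\cA$, fix for each of them elements
$y_i\in\cR^{\nu_i}$ such that
\begin{equation}\label{v}
v^\T=u^\T y_1e_{c'_1}\cdots y_re_{c'_r}\ne0,
\end{equation}
and such that $\nu_1+\dots+\nu_r$ is maximal. By maximality, the product in
\eqref{v} vanishes if one or more of the $e_{c'_i}$ are replaced by elements of
$e_{c'_i}\cR e_{c'_i}$.

For non-zero $a\in\cS_c$, the linear map $\cS_c\otimes\cS_c\to\cS_c$ given by
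$z\otimes z'\mapsto zaz'$ is onto, since $\cS_c$ is simple. By compactness of the
unit sphere there is therefore a constant $K$ with the following property. If
$\|a\|=1$, then $\sum_nz_naz'_n=e_c$ for a finite family in $\cS_c$ with
$\sum_n\|z_n\|\,\|z'_n\|\le K$.

We may assume that all $\pi_{c_j}(h_j)$ are non-zero. Apply this property to
$a=\pi_{c_j}(h_j)/\|\pi_{c_j}(h_j)\|$. It gives
\[
\sum_nz_{jn}h_jz'_{jn}\in\|\pi_{c_j}(h_j)\|\,\big(e_{c_j}+e_{c_j}\cR e_{c_j}\big).
\]
In \eqref{v}, replace each $e_{c'_i}$ by the product of these sums over the
corresponding run of indices $j$. By maximality, the result is
$\prod_j\|\pi_{c_j}(h_j)\|\,v^\T$. It is also a sum of terms
$u^\T a_0h_1a_1\cdots h_sa_s$ with $a_j\in\cA$, and the sum of the products
$\prod_j\|a_j\|$ over these terms is at most $K^s\prod_i\|y_i\|$.
\end{proof}

\begin{lem}\label{lem:conn}
Fix $k$. There are $J\ge1$ and $\delta\in(0,1)$ with the following property. Let
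$w_0,\dots,w_r$ be independent copies of $g_1\cdots g_\tau$, where $\tau$ is
uniform on $\{1,\dots,J\}$ and independent of $(g_t)$. Then, for all multilinear
forms $F_1,\dots,F_k$ on $\cB^{r+1}$,
\[
\P\big(|F_i(w_0,\dots,w_r)|\ge\delta^{r+1}\|F_i\|,\ i=1,\dots,k\big)\ge\delta^{r+1}.
\]
\end{lem}

\begin{proof}
Let $r=0$, and let the $F_i$ have norm one. By (A3) there is $g\in\Gamma$ at which
none of them vanishes, and $g$ lies in the support of some $g_1\cdots g_j$. The
values stay bounded away from zero when the forms and $g$ vary in small
neighborhoods. Compactness of the set of $k$-tuples of unit forms gives $J$ and
$\delta$.

For $r\ge1$, fix the last $r$ arguments of $F_i$ at unit vectors where its norm
is attained. This gives a linear form $f_i$ with $\|f_i\|=\|F_i\|$ and
$\|F_i(w_0,\cdot)\|\ge|f_i(w_0)|$. Now condition on $w_0$ and use induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
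\emph{Upper bound.} Write $M_j=\sum_c\pi_c(M_j)+N_j$ with $N_j\in\cR$, and expand
$u_i^\T\Pi_{n-1}Q_n$. A term of the expansion gives each time $j<n$ a label,
which is either a factor or a star standing for $N_j$. The term vanishes unless
\begin{itemize}
\item there are fewer than $d$ stars,
\item adjacent labels other than stars are equal, and
\item the labels other than stars form a route for $u_i$.
\end{itemize}
Call such a labelling $\omega$ a path of length $n$, and let $T_i(\omega)$ be its
term. There are $O(n^{d-1})$ paths of length $n$. Hence $|u_i^\T X|>t^{x_i}$
implies that $|T_i(\omega)|\gtrsim n^{-d-1}t^{x_i}$ for some $n$ and some path of
length $n$.

Consider paths $\omega_1,\dots,\omega_k$ of lengths $n_1,\dots,n_k$, and put
$n=\max_in_i$. Call a time special if it is one of the $n_i$ or carries a star in
one of the paths. There are at most $kd$ special times. Give the label $0$ to
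path $i$ after time $n_i$. On each interval between special times the column of
labels is constant, and these columns form a schedule $\sigma$.

We bound $|T_i(\omega_i)|$ by a product of norms. A special time $j$ contributes
at most a constant times $1+\|M_j\|+|Q_j|$. An interval with label $c\ne0$
contributes the norm of $\pi_c$ applied to the product of its matrices. Fix a
point $\theta^\sigma$ in each of the finitely many sets $D_\sigma$. By
independence and (A1), there is $\eta>0$ such that
\[
\E\prod_i|T_i(\omega_i)|^{\theta^\sigma_i}\lesssim e^{-\eta n},
\]
uniformly in the paths. Apply Markov's inequality and sum over the $k$-tuples of
paths, whose number is polynomial in $n$. This bounds the probability in the
theorem by a constant times $t^{-\min_\sigma x^\T\theta^\sigma}$. Optimizing the
points $\theta^\sigma$ gives the upper bound.

\emph{Lower bound, Step 1.} Consider a schedule with columns
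$\bc^1,\dots,\bc^r$ and no zero row, and integers $n_1,\dots,n_r\ge1$. Let $h_j$
be a copy of $g_1\cdots g_{n_j}$, let $X'$ be a copy of $X$, and let the $w_j$ be
as in Lemma \ref{lem:conn}, all independent. By stationarity, $(u_i^\T X)_i$ has
the law of $(F_i(w_0,\dots,w_r))_i$, where
\[
F_i(b_0,\dots,b_r)=(u_i^\T,0)\,b_0h_1b_1\cdots h_rb_r\binom{X'}{1}.
\]
Let $s$ be the position of the last non-zero entry of row $i$. By \eqref{B} we may
take
\[
b_j=\diag(a_j,0)\ \ (j<s),\qquad
b_s=\begin{pmatrix}0&a_sy\\0&0\end{pmatrix},\qquad
b_j=\diag(0,1)\ \ (j>s),
\]
with $a_j\in\cA$ and $|y|=1$. Then
$F_i=u_i^\T a_0\bar h_1a_1\cdots\bar h_sa_sy$. Lemma \ref{lem:alg}, with $\eps$
chosen to work for all $u_i$, gives
\[
\|F_i\|\ge\eps^r\prod_{j:\,c_i^j\ne0}\|\pi_{c_i^j}(\bar h_j)\|.
\]

Fix $L\ge-2\log(\eps\delta)$. For a column $\bc$, an integer $n\ge1$ and
$y\in\R^k$ with $y_i=0$ whenever $c_i=0$, put
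\[
p(\bc,n,y)=\P\big(\|\pi_{c_i}(\Pi_n)\|\ge e^{y_i}\text{ for all $i$ with }c_i\ne0\big).
\]
If this is positive, call $(v,z)=(y-L\mathbf 1,\ L-\log p(\bc,n,y))$ a \emph{move}
of $\bc$, with gain $v$ and cost $z$. Let $(v^j,z^j)$ be a move of $\bc^j$ for
$j=1,\dots,r$. Conditioning on the $h_j$ and $X'$ and applying Lemma
\ref{lem:conn}, we obtain
\begin{equation}\label{moves}
\P\Big(\log|u_i^\T X|\ge\sum_jv^j_i,\ i=1,\dots,k\Big)\ge\exp\Big(-\sum_jz^j\Big).
\end{equation}

\emph{Step 2.} Fix a schedule $\sigma$ with $I_\sigma(x)<\infty$, and fix
$\theta^0\in D_\sigma$. The moments defining $\Lambda_\bc(\theta^0)$ are bounded in
$n$. By Markov's inequality we can therefore take $L$ so large that
$v^\T\theta^0\le z$ for all moves of the columns of $\sigma$. Let $\mathcal K$ be
the convex cone in $\R^k\times\R$ generated by these moves, by $(0,1)$, and by
the vectors $(v,0)$ with $v\le0$. We claim that $(x,I_\sigma(x))$ lies in the
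closure of $\mathcal K$.

If not, there is $(\theta,\beta)$ with $\theta^\T v\le\beta z$ on $\mathcal K$ and
$\theta^\T x>\beta I_\sigma(x)$. Then $\theta\ge0$ and $\beta\ge0$. After adding a
small multiple of $(\theta^0,1)$ and rescaling, we may assume that $\theta>0$ and
$\beta=1$. For each column $\bc$ of $\sigma$ this gives
\begin{equation}\label{ptail}
p(\bc,n,y)\lesssim e^{-\theta^\T y}\qquad\text{uniformly in $n$ and $y$}.
\end{equation}
Put $Y_i=\|\pi_{c_i}(\Pi_n)\|$ for $c_i\ne0$. Every moment of $Y_i$ grows at most
exponentially in $n$, and $\theta>0$. So for large $K$, the event that
$|\log Y_i|>Kn$ for some $i$ contributes $O(1)$ to $\E\prod Y_i^{\theta_i}$. The
remaining range of $(\log Y_i)_i$ is covered by $O(n^k)$ unit cubes, and each
contributes $O(1)$ by \eqref{ptail}. Hence $\Lambda_\bc(\theta)\le0$. By convexity
the open segment from $\theta^0$ to $\theta$ lies in $D_\sigma$. Thus
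$\theta^\T x\le I_\sigma(x)$, a contradiction.

\emph{Step 3.} Let $0<\eta<1/2$. By Step 2 there are finitely many moves
$(v^j,z^j)$ of columns of $\sigma$, and weights $\mu_j>0$, with
\[
\sum_j\mu_jv^j\ge(1-\eta)x,\qquad\sum_j\mu_jz^j\le I_\sigma(x)+\eta .
\]
Use move $j$ exactly $\lceil\mu_j\log t/(1-2\eta)\rceil$ times, and arrange the
moves in the order of their columns in $\sigma$. These columns form a schedule.
For large $t$ the total gain exceeds $x\log t$ in every coordinate; in particular
there is no zero row. The total cost is at most
$(I_\sigma(x)+\eta)(1-2\eta)^{-1}\log t+O(1)$. Apply \eqref{moves} and let
$\eta\to0$.
\end{proof}

For $k=1$, write $\Lambda_c$ for $\Lambda_{(c)}$ and put
$\alpha_c=\sup\{s>0:\Lambda_c(s)<0\}$. By convexity, $\Lambda_c<0$ on
$(0,\alpha_c)$. If $\alpha_c<\infty$, then $\Lambda_c$ is finite and
$\Lambda_c(\alpha_c)=0$. Theorem \ref{thm:main} gives
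\[
\alpha(u)=\min\{\alpha_c:u^\T\cA e_c\ne\{0\}\},\qquad\min\emptyset=\infty .
\]
We call the factors that attain this minimum \emph{critical} for $u$.

\section{Extremal dependence}\label{sec:dep}

\subsection{When the tail order equals one}

\begin{thm}\label{thm:class}
Assume {\rm(A1)--(A3)}, and let $u_1,\dots,u_k$ have finite tail indices
$\alpha_1,\dots,\alpha_k$. Then \eqref{order} holds with
$\kappa=I(1/\alpha_1,\dots,1/\alpha_k)$. Moreover, $\kappa=1$ if and only if there
are factors $c_i$, critical for $u_i$, such that
\begin{equation}\label{spec}
\rho(\pi_{c_1}(a))^{\alpha_1}=\dots=\rho(\pi_{c_k}(a))^{\alpha_k}
\qquad\text{for all }a\in\bar\Gamma .
\end{equation}
\end{thm}

\begin{proof}
We have $b_i(t)=t^{1/\alpha_i+o(1)}$, and $I$ is homogeneous. So \eqref{order}
follows from Theorem \ref{thm:main} by monotonicity.

Let $F\subset\bar\Gamma$ be a finite set spanning $\cA$. The form $\tr(yy')$ is
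non-degenerate on $\cS_c$, since its kernel is an ideal that does not contain
$e_c$. As $|\tr y|\le d\rho(y)\le d\|y\|$, it follows that
\begin{equation}\label{normrho}
\|\pi_c(a)\|\asymp\max_{w\in F}\rho(\pi_c(aw)),\qquad a\in\cA .
\end{equation}

Suppose that \eqref{spec} holds. By \eqref{normrho}, the functions
$\|\pi_{c_i}(\cdot)\|^{\alpha_i}$ are comparable on $\bar\Gamma$. Hence
$\Lambda_\bc(\theta)=\Lambda_{c_1}(\alpha_1\sum_i\theta_i/\alpha_i)$ for
$\bc=(c_1,\dots,c_k)$. The schedule with the single column $\bc$ gives
$\kappa\le1$.

Suppose now that \eqref{spec} fails for every choice of critical factors. Put
$\theta^*=(\alpha_1,\dots,\alpha_k)/k$. It suffices to show that
$\Lambda_\bc(\theta^*)<0$ for every column of every schedule. Indeed, upper
semicontinuity then gives $\eps>0$ with $(1+\eps)\theta^*\in D_\sigma$ for all
$\sigma$, and so $\kappa\ge1+\eps$.

If $\bc$ has $k'$ non-zero entries, H\"older's inequality gives
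\[
\Lambda_\bc(\theta^*)\le\frac1{k'}\sum_{i:\,c_i\ne0}\Lambda_{c_i}(\alpha_ik'/k).
\]
Since $\alpha_{c_i}\ge\alpha_i$, this is negative unless $k'=k$ and every $c_i$ is
critical for $u_i$. It remains to treat that case.

We first construct harmonic functions. For $y\in\cS_{c_i}$ and $0<z<1$, put
\[
\varphi_{i,z}(y)=\sum_{n\ge0}z^n\,\E\|y\,\pi_{c_i}(\Pi_n)\|^{\alpha_i},
\]
where the term $n=0$ is $\|y\|^{\alpha_i}$. Since $\Lambda_{c_i}(\alpha_i)=0$ is an
infimum, the series converges and $\varphi_{i,z}(e_{c_i})\to\infty$ as $z\to1$.
The function $\varphi_{i,z}^{1/\max(1,\alpha_i)}$ is subadditive, and
$\varphi_{i,z}(y'y)\le\|y'\|^{\alpha_i}\varphi_{i,z}(y)$. So the functions
$\varphi_{i,z}/\varphi_{i,z}(e_{c_i})$ are equicontinuous. A limit point
$\varphi_i$ as $z\to1$ is continuous and homogeneous of degree $\alpha_i$, and it
satisfies
\[
\varphi_i(e_{c_i})=1,\qquad\E\,\varphi_i(y\,\pi_{c_i}(M_1))=\varphi_i(y).
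\]
Its zero set is a left ideal by the two inequalities above, and a right ideal by
the last identity. As $\cS_{c_i}$ is simple,
$\varphi_i(y)\asymp\|y\|^{\alpha_i}$.

On the compact set $\{(y_1,\dots,y_k):\varphi_i(y_i)=1\text{ for all }i\}$,
consider the continuous functions
\[
\psi_n(y_1,\dots,y_k)=\E\prod_i\varphi_i(y_i\pi_{c_i}(\Pi_n))^{1/k}.
\]
H\"older's inequality gives $\psi_{n+1}\le\psi_n\le1$. If $\max\psi_n<1$ for some
$n$, then homogeneity gives $\psi_{jn}\le(\max\psi_n)^j$, and so
$\Lambda_\bc(\theta^*)<0$.

Otherwise, by compactness, there is a point at which all $\psi_n$ equal one. At
this point the inequality between the geometric and arithmetic means is an
equality almost surely. By continuity, $\varphi_i(y_i\pi_{c_i}(a))$ does not
depend on $i$, for every $a\in\bar\Gamma$. Now
$y\mapsto\max_{w\in F}\|y_i\pi_{c_i}(w)y\|$ is a norm on $\cS_{c_i}$, because its
kernel is a proper ideal. Therefore
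\[
\|\pi_{c_i}(a)\|^{\alpha_i}\asymp\max_{w\in F}\varphi_i(y_i\pi_{c_i}(wa)),
\qquad a\in\bar\Gamma,
\]
and the right-hand side does not depend on $i$. Replacing $a$ by $a^n$ and taking
$n$th roots yields \eqref{spec}, contrary to our assumption.
\end{proof}

\begin{example}[\textbf{BEKK-ARCH}]
Here $\bar\Gamma$ is a cone, also after grouping $N$ steps. By \eqref{normrho},
the spectral radii in \eqref{spec} are not identically zero. Scaling $a$ then
shows that \eqref{spec} forces $\alpha_1=\dots=\alpha_k$. Thus $\kappa=1$ if and
only if the portfolios have critical blocks with the same spectral radius on
every product.

Equal tail indices are not enough. Let $M_t=\diag(W_t,W_t^\T)$, where $W_t$ is a
$2\times2$ matrix with i.i.d.\ centered Gaussian entries of small variance. The
two halves of $X$ have the same tail index and are driven by the same $W_t$.
For the matrix units $E_{ij}$, the product $E_{12}E_{22}E_{21}$ has spectral
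radius one, while $E_{12}^\T E_{22}^\T E_{21}^\T=0$. So portfolios from different
halves have $\kappa>1$. $\square$
\end{example}

\begin{example}[\textbf{Diagonal BEKK-ARCH}]
Let $M_t=m_t\diag(a_1,a_2)$ with $|a_1|>|a_2|>0$. A schedule for the two
coordinates consists of a period in which both are driven, followed by a period
in which only one is. We find
\[
\kappa=\sup\Big\{\frac{\theta_1}{\alpha_1}+\frac{\theta_2}{\alpha_2}:
\theta>0,\ \theta_1<\alpha_1,\
|a_1|^{\theta_1}|a_2|^{\theta_2}\E|m_1|^{\theta_1+\theta_2}<1\Big\},
\]
since the last constraint already implies $\theta_2<\alpha_2$. This is the
optimization problem that appears in Damek and Mentemeier (2025). $\square$
\end{example}

\begin{rem}
Condition (A3) cannot be dropped. Let $M_t=\diag(\xi_{1t},\xi_{2t})P_t$, where the
$\xi_{it}$ are centered Gaussian with a common small variance and $P_t$ is a
uniform permutation matrix. Let $Q_t\sim N(0,I_2)$, and let all these variables
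be independent. There is only one factor. Given $(P_t)$, however, the two
coordinates of $X$ depend on disjoint sets of variables, and their conditional
laws do not depend on $(P_t)$. So they are independent.
\end{rem}

\subsection{Commensurable tail indices}

For scalar blocks, \eqref{spec} is compatible with any ratio of tail indices.
Non-commuting blocks are much more rigid. Call a factor \emph{conformal} if its
block of $M_1$ is almost surely a similarity for some fixed inner product.

\begin{thm}\label{thm:rational}
Assume {\rm(A1)--(A3)}, and let $M_1$ be invertible almost surely. Let two
portfolios with finite tail indices $\alpha,\alpha'$ have tail order one, and let
$c,c'$ be critical factors satisfying \eqref{spec}. Then either both factors are
conformal, or
\[
\alpha/\alpha'=n'/n\qquad\text{for integers }1\le n<d_c,\quad1\le n'<d_{c'}.
\]
In the second case, $\alpha\ne\alpha'$ implies $n+n'\le d-2$.
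\end{thm}

\begin{proof}
Let $\Delta$ be the semigroup formed by the pairs of blocks $c,c'$ of the
invertible elements of $\bar\Gamma$. These elements are dense in $\bar\Gamma$. By
(A3), $\Delta$ is therefore not contained in a finite union of proper subspaces
of its span. The Zariski closure $G$ of $\Delta$ in $GL(d_c,\R)\times
GL(d_{c'},\R)$ is a group. Finitely many cosets of its identity component $G^0$
cover $\Delta$, so $G^0$ has the same span as $\Delta$. Hence $G^0$ acts
irreducibly on both blocks, and it is reductive. The semigroup
$\Delta^0=\Delta\cap G^0$ is Zariski dense in $G^0$.

We use the notation of Section \ref{app:benoist}. Let $\chi,\chi'$ be the highest
restricted weights of the two blocks. By \eqref{spec}, the linear form
$\alpha\chi-\alpha'\chi'$ vanishes on $\lambda(\Delta^0)$. The vectors
$\lambda(gh)-\lambda(g)-\lambda(h)$, $g,h\in\Delta^0$, lie in $\mathfrak a_s$. They
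span it by Theorem \ref{thm:benoist}, applied to $G^0$ modulo its center. Hence
\[
\alpha\chi=\alpha'\chi'\quad\text{on }\mathfrak a_s .
\]

Suppose that $\chi$ and $\chi'$ vanish on $\mathfrak a_s$. Then all restricted
weights of each block coincide. So, on each block, all eigenvalues of an element
of $G^0$ have the same modulus. Taking powers extends this to $G$. By
\eqref{normrho}, the blocks normalized to have determinant $\pm1$ form a bounded
group, which preserves an inner product. Both factors are then conformal.

Otherwise there is a simple restricted coroot $Y$ with $n=\chi(Y)>0$, and then
$n'=\chi'(Y)=n\alpha/\alpha'>0$. The numbers $n$ and $n'$ are eigenvalues of the
neutral element $Y$ of an $\mathfrak{sl}_2$-triple, in representations of
dimensions $d_c$ and $d_{c'}$. So they are integers smaller than these
dimensions. Finally, if $\alpha\ne\alpha'$, then $c\ne c'$ and $d_c+d_{c'}\le d$.
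\end{proof}

\begin{example}[\textbf{Symmetric powers}]
The bound is sharp. With $W_t$ as above and $n\neq n'$, let
$M_t=\mathrm{Sym}^nW_t\oplus\mathrm{Sym}^{n'}W_t$, so that $d=n+n'+2$. Let $Q_t$ be
an independent standard Gaussian vector. The two blocks have tail indices
$\alpha_0/n$ and $\alpha_0/n'$, where $\alpha_0$ is the index associated with
$W_t$. Since $\rho(\mathrm{Sym}^nW)=\rho(W)^n$, condition \eqref{spec} holds and
$\kappa=1$. $\square$
\end{example}

\section{BEKK-GARCH processes}\label{sec:garch}

For $p\ge1$, the recursion for $H_t$ is nonlinear, and we have no representation
\eqref{sre} in fixed dimension. We give a separate argument, which does not use
factors.

\begin{thm}\label{thm:garch}
Let $(X_t,H_t)$ be a strictly stationary solution to
\eqref{bekk1}--\eqref{bekk2} in which $Z_t$ is independent of $H_t$ and of the
past. Suppose that $\|H_0\|$ has a finite moment of some positive order. Then
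every portfolio has a tail index $\alpha(u)\in(0,\infty]$. If
$\alpha=\alpha(u)<\beta=\alpha(v)<\infty$, then for some $\eps>0$,
\begin{equation}\label{mixed}
\E\big[|u^\T X|^{(1+\eps)\alpha/2}\,|v^\T X|^{(1+\eps)\beta/2}\big]<\infty .
\end{equation}
In particular, the two portfolios exceed their $(1-1/t)$-quantiles simultaneously
with probability $O(t^{-1-\eps/2})$.
\end{thm}

The hypotheses cover the covariance stationary solutions of Boussama, Fuchs and
Stelzer (2011). The last assertion follows from \eqref{mixed} by Markov's
inequality. We prove the other two in the next three subsections.

\subsection{A linear form of the recursion}

Let $r=\max(p,q)$, and set the missing matrices to zero. Put $K_t^{(r+1)}=0$ and
\[
K_t^{(i)}=C/r+\sum_jA_{ij}X_{t-1}X_{t-1}^\T A_{ij}^\T
+\sum_jB_{ij}H_{t-1}B_{ij}^\T+K_{t-1}^{(i+1)},\qquad i\le r .
\]
Then $K_t^{(1)}=H_t$. The matrix $\diag(K_t^{(1)},\dots,K_t^{(r)})$ satisfies a
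recursion of order $(1,1)$, once $X_t$ is extended by conditionally independent
Gaussian blocks. After enlarging $d$, we may thus assume that
\begin{equation}\label{first}
H_{t+1}=C+\sum_{i=1}^lA_iX_tX_t^\T A_i^\T+\sum_{i=1}^lB_iH_tB_i^\T .
\end{equation}
Write $H$ for a matrix with the stationary law. Let $(G_n)$ be the
\emph{homogeneous chain}, obtained by setting $C=0$, and let $\P_G$ be its law
when $G_0=G$.

If $H_t=Y_tY_t^\T$, we can realize $X_t$ as $Y_t\zeta_t$, with $\zeta_t$ an
independent standard Gaussian vector. Then $H_{t+1}=Y_{t+1}Y_{t+1}^\T$, where
\begin{equation}\label{lin}
Y_{t+1}=\big[\,C^{1/2},\ A_1Y_t\zeta_t,\dots,A_lY_t\zeta_t,\ B_1Y_t,\dots,B_lY_t\,\big].
\end{equation}
This recursion is affine in $Y_t$, with a growing number of columns. Its linear
part realizes the homogeneous chain. Starting from $Y_0=H^{1/2}$, we get
\[
Y_n=\sum_{j=0}^{n-1}Y^{(j)}+Y^{*}.
\]
Here $Y^{(j)}$ is generated by the block $C^{1/2}$ that enters at time $n-j$, and
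$Y^*$ is generated by $Y_0$. The matrix $Y^{(j)}Y^{(j)\T}$ has the law of $G_j$
under $\P_C$. Changing the signs of some of the $Y^{(j)}$ amounts to replacing
$C^{1/2}$ by $-C^{1/2}$ at some times. It therefore leaves the law of
$Y_nY_n^\T$ unchanged.

Let $E$ be a non-zero subspace that is invariant under all $A_i^\T$ and $B_i^\T$.
Let $P_E$ be the orthogonal projection on it, and put
$|G|_E=(\tr P_EG)^{1/2}$, so that $|YY^\T|_E=\|P_EY\|_F$. Since
$P_EA_i=P_EA_iP_E$ and $P_EB_i=P_EB_iP_E$, the process $(P_EG_nP_E)$ is itself a
homogeneous chain. The inequality $\|y\|_F\le\max(\|y+y'\|_F,\|y-y'\|_F)$ and the
sign symmetry give
\begin{equation}\label{dom}
\P_C(|G_j|_E>t)\le2\,\P(|H|_E>t).
\end{equation}
If $G'-G$ is positive semidefinite, apply the same argument to the initial
matrices $[G^{1/2},\pm(G'-G)^{1/2}]$. It gives
$\P_G(|G_n|_E>t)\le2\,\P_{G'}(|G_n|_E>t)$. As $C$ is positive definite, it follows
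that
\begin{equation}\label{sup}
m_n(E,s):=\sup_{|G|_E=1}\E_G|G_n|_E^s\asymp\E_C|G_n|_E^s,
\qquad\text{uniformly in }n .
\end{equation}
This sequence is submultiplicative in $n$. Put
$\Lambda_E(s)=\lim_nn^{-1}\log m_n(E,s)$, which is convex in $s$.

Choose $s\in(0,2]$ with $\E(\tr H)^{s/2}<\infty$. Averaging over signs and using
the Khintchine--Kahane inequality shows that
$\E(\sum_{j<n}\|Y^{(j)}\|_F^2)^{s/2}$ is bounded in $n$. By concavity,
\[
\frac1n\sum_{j<n}\E\|Y^{(j)}\|_F^s\lesssim n^{-s/2}.
\]
With \eqref{sup}, this gives $m_j(\R^d,s)<1$ for some $j$. Hence $\Lambda_E$ is
negative near zero for every $E$, and $\|Y^*\|_F\to0$ in probability. By Fatou's
lemma, moment bounds for $\sum_{j<n}Y^{(j)}$ that are uniform in $n$ carry over to
$H$.

Put $\alpha_E=\sup\{s:\Lambda_E(s)<0\}$. Then $\Lambda_E<0$ on $(0,\alpha_E)$. If
$\alpha_E<\infty$, then $\Lambda_E(\alpha_E)=0$ and $\Lambda_E>0$ on
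$(\alpha_E,\infty)$.

\subsection{Marginal tail indices}

\begin{prop}\label{prop:marg}
Let $E$ be the smallest invariant subspace containing $u$. Then
$\P(|u^\T X|>t)=t^{-\alpha_E+o(1)}$.
\end{prop}

\begin{proof}
For $s<\alpha_E$, the moments $\E\|P_EY^{(j)}\|_F^s$ decay exponentially in $j$.
Hence $\E|H|_E^s<\infty$ and $\E|u^\T X|^s<\infty$. This is the upper bound.

Let $s>\alpha_E$ and $\Lambda=\Lambda_E(s)>0$. Under $\P_C$, put $R_j=|G_j|_E$,
$\tau=\inf\{j:R_j>t\}$ and $n=\lceil L\log t\rceil$, where $L>s/\Lambda$. For each
$\eta>0$, \eqref{sup} and the Markov property give
\[
e^{\Lambda n}\lesssim\E_CR_n^s
\lesssim t^s+e^{(\Lambda+\eta)n}\,\E_C[R_\tau^s;\tau\le n].
\]
So $\E_C[R_\tau^s;\tau\le n]\gtrsim e^{-\eta n}$ for large $t$. On
$\{\tau\le n\}$ we have $R_\tau\lesssim t(1+\max_{j<n}|Z_j|)$. The event that this
maximum exceeds $\log t$ contributes less than any power of $t$. It follows that
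$\P_C(\tau\le n)\ge t^{-s-L\eta-o(1)}$. A union bound over $j\le n$ and
\eqref{dom} yield
\begin{equation}\label{Htail}
\P(|H|_E>t)\ge t^{-\alpha_E-o(1)}.
\end{equation}

Let $\mathcal L(G)=\sum_i(A_i^\T GA_i+B_i^\T GB_i)$. The matrix
$\sum_{j<d}\mathcal L^j(uu^\T)$ has range $E$. Therefore
\[
\sum_{j<d}\E[(u^\T X_j)^2\mid H_0]
\ge\sum_{j<d}\tr\big(H_0\mathcal L^j(uu^\T)\big)\gtrsim|H_0|_E^2 .
\]
Also $\E[(u^\T X_j)^4\mid H_0]\lesssim1+|H_0|_E^4$ for $j<d$. By the
Paley--Zygmund inequality and stationarity, there is $\eta>0$ with
$\P(|u^\T X|>\eta t)\ge\eta\,\P(|H|_E>t)$ for $t\ge1$. Now apply \eqref{Htail}.
\end{proof}

\subsection{Asymptotic independence}

Let $Z\sim N(0,I_{2d})$. For $\alpha>0$, let $\mathcal C_\alpha$ be the set of
functions
\[
r(z)=\E\Big|y_0+\sum_{i=1}^{2d}z_iy_i\Big|^\alpha,\qquad z\in\R^{2d},
\]
where the $y_i$ are random vectors in some Euclidean space and $\E r(Z)=1$. The
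next lemma says that two such densities with different exponents can be close
only if they are nearly constant.

\begin{lem}\label{lem:hell}
Let $\alpha<\beta$. There is $K\ge1$ with $\E r(Z)^2\le K$ for all
$r\in\mathcal C_\alpha$. For each $\delta>0$ there is $\eta\in(0,1)$ such that, for
$r\in\mathcal C_\alpha$ and $r'\in\mathcal C_\beta$,
\[
\E r(Z)^2>1+\delta\quad\Longrightarrow\quad\E\sqrt{r(Z)r'(Z)}\le1-\eta .
\]
\end{lem}

\begin{proof}
Deterministic vectors $y_0,\dots,y_{2d}$ span at most $2d+1$ dimensions. By
compactness, $\E|y_0+\sum Z_iy_i|^\alpha\gtrsim\max_i|y_i|^\alpha$, uniformly in
these vectors. So for $r\in\mathcal C_\alpha$ the moments $\E|y_i|^\alpha$ are
uniformly bounded. Write $r=f(1,\cdot)$ with
$f(z_0,z)=\E|z_0y_0+\sum z_iy_i|^\alpha$. Then
$f(z_0,z)\lesssim|(z_0,z)|^\alpha$, which gives $K$. Moreover, $f$ is even and
homogeneous of degree $\alpha$, and $f^{1/\max(1,\alpha)}$ is subadditive. So these
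functions are relatively compact for locally uniform convergence. The same holds
for the functions $f'$ associated with $\mathcal C_\beta$.

Suppose that the second assertion fails. By dominated convergence we find limits
$r=f(1,\cdot)$ and $r'=f'(1,\cdot)$ with
\[
\E r(Z)=\E r'(Z)=\E\sqrt{r(Z)r'(Z)}=1,\qquad\E r(Z)^2\ge1+\delta .
\]
Then $r=r'$. Since $\alpha<\beta$, we get
$f'(0,z)=\lim_{t\to\infty}t^{-\beta}r(tz)=0$ for all $z$. By subadditivity $r'$ is
constant, so $r=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{mixed}]
Let $E$ and $E'$ be the smallest invariant subspaces containing $u$ and $v$. By
Proposition \ref{prop:marg}, $\alpha=\alpha_E$ and $\beta=\alpha_{E'}$. Consider
the homogeneous chain in dimension $2d$ with matrices $A_i\oplus A_i$ and
$B_i\oplus B_i$. Put $R_n=|G_n|_{E\oplus0}$ and $S_n=|G_n|_{0\oplus E'}$. We first
show that
\begin{equation}\label{gap}
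\sup\big\{\E_G[R_n^{\alpha/2}S_n^{\beta/2}]:R_0=S_0=1\big\}<1
\qquad\text{for large }n .
\end{equation}

Let $\mathcal F_j=\sigma(Z_0,\dots,Z_{j-1})$, and define the martingales
\[
N_j=\E_G[R_n^\alpha\mid\mathcal F_j],\qquad
N'_j=\E_G[S_n^\beta\mid\mathcal F_j],\qquad j\le n .
\]
Uniformly in $G$, we have $N_0,N'_0\le e^{o(n)}$ and
$\E_GN_n^{1/2}\lesssim e^{-\gamma n}$ for some $\gamma>0$. This is because
$\Lambda_E(\alpha)=\Lambda_{E'}(\beta)=0$ and $\Lambda_E(\alpha/2)<0$.

Given $\mathcal F_j$, we have $G_{j+1}=YY^\T$ for a matrix $Y$ that is affine in
$Z_j$, as in \eqref{lin}. Given $\mathcal F_{j+1}$, each of $R_n$ and $S_n$ is
distributed as the norm of an independent random linear image of $Y$. Hence
\[
N_{j+1}=N_j\,r_j(Z_j),\qquad N'_{j+1}=N'_j\,r'_j(Z_j),
\]
with $\mathcal F_j$-measurable $r_j\in\mathcal C_\alpha$ and
$r'_j\in\mathcal C_\beta$. When a martingale vanishes, we take the corresponding
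function equal to one.

Choose $\delta>0$ so small that $(1+\delta)K^\delta<e^{\gamma}$, and take $\eta$
from Lemma \ref{lem:hell}. Let $\nu_j$ be the number of $i<j$ for which
$\E[r_i(Z_i)^2\mid\mathcal F_i]>1+\delta$. By the lemma,
\[
\sqrt{N_jN'_j}\,(1-\eta)^{-\nu_j}\qquad\text{and}\qquad
N_j^2(1+\delta)^{-j}K^{-\nu_j}
\]
are supermartingales. The first gives
\[
\E_G\big[\sqrt{N_nN'_n};\,\nu_n>\delta n\big]\le e^{o(n)}(1-\eta)^{\delta n}.
\]
The second, with the Cauchy--Schwarz and H\"older inequalities, gives
\begin{align*}
\E_G\big[\sqrt{N_nN'_n};\,\nu_n\le\delta n\big]^2
&\le N'_0\,\big(\E_GN_n^{1/2}\big)^{2/3}\,
\E_G\big[N_n^2;\,\nu_n\le\delta n\big]^{1/3}\\
&\le e^{o(n)}e^{-2\gamma n/3}\big((1+\delta)K^\delta\big)^{n/3}
\le e^{-\gamma n/3+o(n)} .
\end{align*}
This proves \eqref{gap}.

In \eqref{gap} it suffices to consider $G$ with range in $E\oplus E'$, and these
$G$ form a compact set. By continuity, the inequality persists for one fixed $n$
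with the exponents $a=(1+\eps)\alpha/2$ and $b=(1+\eps)\beta/2$, for some
$\eps\in(0,1)$. The two halves of the chain can be rescaled separately. So the
Markov property gives $\gamma'>0$ with
\[
\E_G[R_n^aS_n^b]\lesssim e^{-\gamma'n}R_0^aS_0^b\qquad\text{for all $n$ and $G$}.
\]
Apply this to the matrix obtained by stacking $Y^{(j)}$ on $Y^{(j')}$, from the
time at which the later of the two enters. For the earlier steps, use
$\Lambda_E(a)<0$ or $\Lambda_{E'}(b)<0$. After decreasing $\gamma'$, we obtain
\[
\E\big[\|P_EY^{(j)}\|_F^a\,\|P_{E'}Y^{(j')}\|_F^b\big]
\lesssim e^{-\gamma'\max(j,j')} .
\]
For non-negative numbers, $(\sum_jy_j)^a\lesssim\sum_j(1+j)^{2a}y_j^a$. Summing
over $j$ and $j'$ therefore gives $\E[|H|_E^a|H|_{E'}^b]<\infty$. Given $H$, the
two portfolios are centered Gaussian, with standard deviations at most
$|u|\,|H|_E$ and $|v|\,|H|_{E'}$. This proves \eqref{mixed}.
\end{proof}

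\subsection{Vector scaling regular variation}

Suppose that the coordinates of $X$ satisfy
$\P(|X_i|>t)\sim c_it^{-\alpha_i}$ with $c_i>0$. Following Pedersen and
Wintenberger (2018), $X$ is VSRV if
$t\,\P((t^{-1/\alpha_i}X_i)_{i\le d}\in\cdot)$ converges vaguely away from the
origin.

\begin{cor}\label{cor:vsrv}
In the setting of Theorem \ref{thm:garch}, suppose that the coordinates have such
tails, and group them by tail index. Then $X$ is VSRV if and only if each group is
multivariate regularly varying. The limit measure is then the sum of the limit
measures of the groups, each placed on its own coordinate subspace.
\end{cor}

\begin{proof}
Necessity follows by projection. For sufficiency, fix $\eta>0$. By \eqref{mixed},
the probability that rescaled coordinates from two different groups both exceed
$\eta$ in modulus is $o(1/t)$. For a uniformly continuous bounded test function
that vanishes near the origin, the expectation therefore splits into a sum over
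the groups, with an error that is negligible as $t\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{example}[\textbf{Diagonal BEKK-GARCH}]
Let $p=q=l=1$ with diagonal matrices, the ARCH matrix being invertible. Each
coordinate is a symmetric univariate GARCH$(1,1)$ process, and it has Pareto
tails by Goldie (1991). If the indices are distinct, $X$ is VSRV with a limit
measure on the axes. For such indices, this extends the result of Mentemeier and
Wintenberger (2022) to the model with a GARCH term. $\square$
\end{example}

\section{Concluding remarks}\label{sec:end}

On the logarithmic scale, the joint extremes of a stochastic recurrence equation
are governed by its irreducible blocks and by the order in which each portfolio
can pass through them. Dependent extremes require an exact algebraic relation
between critical blocks. In Gaussian BEKK models they are impossible under
different finite tail indices, whatever the orders and the coefficient matrices.
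An application that needs both features must use another model.

Three questions remain open here. First, $\kappa=1$ is necessary for asymptotic
dependence, but we do not claim that it is sufficient, since slowly varying
factors are not identified. Second, for $p\ge1$ we have proved neither the
existence of all joint exponents nor a criterion like \eqref{spec} for equal
indices. Third, we have required moments of all orders for the noise. With
Student innovations, a single large shock can compete with the multiplicative
mechanism, and the formula for $I$ would have to account for it.

\appendix
\section{Appendix}

\subsection{Two results from algebra}

\begin{thm}[Wedderburn; see Pierce (1982, Chapter 11)]\label{thm:wm}
A finite-dimensional real associative algebra is, as a vector space, the direct
sum of its largest nilpotent ideal and a semisimple subalgebra. The latter is a
direct product of simple algebras with unit.
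\end{thm}

For an algebra without unit, adjoin one first. A nilpotent algebra $\cR$ of
$d\times d$ matrices satisfies $\cR^d=0$.

\begin{thm}[Skolem--Mahler--Lech; see Everest et al.\ (2003, Chapter 2)]
\label{thm:sml}
Let $s_j=\sum_iP_i(j)z_i^j$, where the $P_i$ are complex polynomials and the $z_i$
are distinct non-zero complex numbers. Suppose that the sequence is
non-degenerate, meaning that no $z_i/z_{i'}$ with $i\ne i'$ is a root of unity.
Then it is identically zero or has finitely many zeros.
\end{thm}

\subsection{Jordan projections}\label{app:benoist}

Let $G^0$ be a Zariski connected reductive real algebraic group. Its Cartan
subspace splits as $\mathfrak a=\mathfrak a_z\oplus\mathfrak a_s$ into a central
and a semisimple part. Let $\lambda:G^0\to\mathfrak a$ be the Jordan projection;
its $\mathfrak a_z$-component is a homomorphism. In an irreducible real
representation, the logarithms of the moduli of the eigenvalues of $g$ are the
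values of the restricted weights at $\lambda(g)$. In particular,
$\log\rho(g)=\chi(\lambda(g))$ for the highest weight $\chi$, which is dominant.
See Benoist and Quint (2016, Chapters 6 and 8). Each simple restricted coroot is
the neutral element of an $\mathfrak{sl}_2$-triple (Knapp, 2002, Proposition
6.52).

\begin{thm}[Benoist (2000); Benoist and Quint (2016, Theorem 7.4)]
\label{thm:benoist}
Let $\Delta$ be a Zariski dense subsemigroup of a connected semisimple real
algebraic group. Then the vectors $\lambda(gh)-\lambda(g)-\lambda(h)$,
$g,h\in\Delta$, generate a dense subgroup of the Cartan subspace.
\end{thm}

\end{document}
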